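\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,booktabs,enumitem,float}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\opt}{\mathsf{opt}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

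\title{Learning Halfspaces with Arbitrary Corruptions,\\ Faster than Subsampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider learning a halfspace in $\R^d$ to error $\eps$ when the examples come from an arbitrary distribution and an adversary replaces an $\eta$ fraction of them. The classical method of Kearns and Li draws small subsamples until one is free of corruptions, which takes time exponential in $\Lambda=\eta d/\eps$. RANSAC pays the same price, with $\Lambda=\eta d$, to recover a hyperplane from data with outliers. To our knowledge, no worst-case algorithm for either problem was known to have an exponent sublinear in $\Lambda$.

We give algorithms for both problems with exponent $O(\Lambda^{5/6}\log^{7/6}d)$, for $\log d\le\Lambda\le d^{1/5}$. For example, halfspaces can be learned agnostically under every distribution, with approximation ratio $O(d^{4/5})$, in time $\exp(\widetilde O(d^{1/6}))$ in place of $\exp(O(d^{1/5}))$. Our main tool is spectral outlier removal, a form of which is also used for learning under covariate shift. We show that (1) it can be carried out with no clean reference distribution, by guessing the filters, and (2) once the outliers are spectrally bounded, all plausible solutions lie near one low-dimensional subspace, which can be tracked to any precision without further guessing.
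\end{abstract}

\section{Introduction}

Linear models are easy to fit when the data is clean. If a small fraction of the data is chosen by an adversary, the problem stays easy statistically, but the known efficient algorithms need extra structure, such as a margin, a well-behaved marginal, or noise that strikes at random. This paper is about the cost of robustness when no such structure is available. We study two basic problems.

\medskip
\noindent\textbf{Learning halfspaces with nasty noise} \cite{Val85,KL93,BEK02}. Examples are drawn from an unknown, arbitrary distribution on $\R^d$ and labeled by an unknown halfspace. An adversary inspects them and replaces an $\eta$ fraction with labeled points of its choice. The learner must output a classifier, not necessarily a halfspace, with error at most $\eps$ on the clean distribution.

\medskip
\noindent\textbf{Robust hyperplane recovery} \cite{FB81,HM13}. All but an $\eta$ fraction of a given set of points in $\R^d$ lie on an unknown hyperplane, which must be found exactly. This includes noiseless linear regression with corrupted covariates and labels.

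\medskip
For both problems, the best general method has been to avoid the outliers by luck. A random set of $O(d)$ points is clean with probability $e^{-O(\eta d)}$, so a hyperplane can be found in $e^{O(\eta d)}$ trials \cite{FB81}. For halfspaces, the argument of Kearns and Li \cite{KL93}, together with smooth boosting \cite{Ser03}, takes $e^{O(\eta d/\eps)}$ trials. In the agnostic model, time $e^{T}$ therefore buys approximation ratio $O(d/T)$. The case $T=\log d$ is the best ratio known in polynomial time (see \cite{Dan16}). Subsampling makes no use of the geometry of the data, and yet we know of no earlier worst-case algorithm that improves its exponent by more than a constant factor.

\subsection{Our results}

We show that subsampling is not optimal for either problem: its exponent can be lowered by a polynomial factor. Throughout, we write
\[
\tau(\Lambda)=\Lambda^{5/6}\log^{7/6}d .
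\]
Table~\ref{tab:main} lists the bounds. They improve on subsampling as soon as $\Lambda\gg\log^7 d$.

\begin{table}[H]
\centering
\begin{tabular}{@{}llccl@{}}
\toprule
Problem & Parameter & Subsampling & This work & \\
\midrule
Halfspaces, nasty noise & $\Lambda=\eta d/\eps$ & $e^{O(\Lambda)}$ & $e^{O(\tau(\Lambda))}$ & Theorem~\ref{thm:halfspace}\\
Halfspaces, agnostic & ratio $O(d/\Lambda)$ & $e^{O(\Lambda)}$ & $e^{O(\tau(\Lambda))}$ & Corollary~\ref{cor:agnostic}\\
Hyperplane recovery & $\Lambda=\eta d$ & $e^{O(\Lambda)}$ & $e^{O(\tau(\Lambda))}$ & Theorem~\ref{thm:recovery}\\
\bottomrule
\end{tabular}
\caption{Run-times for $\log d\le\Lambda\le d^{1/5}$, up to polynomial factors. The first two rows hold for every distribution. The last row asks that no smaller subspace contain more than an $e^{-\Theta(\tau(\Lambda))}$ fraction of the inliers.}
\label{tab:main}
\end{table}

\paragraph{Application: Agnostic Learning.} In time $e^{O(T)}$ we obtain approximation ratio $O(d\log^{7/5}d\,/\,T^{6/5})$, for $\log^2 d\le T\le d^{1/6}$. The earlier bound was $O(d/T)$.

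\paragraph{Application: Exact Linear Regression.} Suppose that the clean covariates are in general position and that an $\eta$ fraction of the examples is replaced, where $\log d\le \eta d\le d^{1/5}$. We recover the regression vector exactly with $e^{O(\tau(\eta d))}$ examples and time. No concentration, anti-concentration or condition number bound is needed.

\subsection{Our Techniques}

Our approach is related to the work of Goel, Shetty, Stavropoulos and Vasilyan \cite{GSSV24} on covariate shift. They observed that regression tolerates any outliers that are \emph{spectrally bounded} by a reference distribution. When boundedness fails, a region of the form $\{x:p(x)^2>\theta\}$ is rich in outliers and can be filtered out.

We have no clean reference. Instead, we put the corrupted data in radial isotropic position and use it as its own reference. The set that must be bounded is now the hidden set of outliers, so we cannot compute a filter. We can, however, guess one, taking $p$ to be the inner product with a random data point. Measure the outliers in units of a $1/d$ fraction of the data, and say there are $K$ units. Subsampling spends one guessed bit per unit. A good filter costs $O(\log d)$ bits and removes $\Omega(g)$ units, where $g\approx K^{1/6}$. After $O(K/g)$ filters none is left to apply, and we call the remaining outliers \emph{diffuse}.

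Diffuse outliers are spectrally bounded apart from $\poly(g)$ exceptional directions. In these directions the inliers may be exponentially smaller than the outliers, and guessing the solution there would take too many bits. Our second step deals with this. We prove that any $400g+1$ candidate solutions with spectrally bounded outliers are almost linearly dependent. All candidates are thus close to one subspace of dimension $O(g)$. We compute this subspace one bit of precision at a time by $\ell_1$ regression. The search never branches, so the costs of different scales add up instead of multiplying. This settles hyperplane recovery.

For halfspaces, we also treat the points farthest from the target hyperplane as outliers. As long as this enlarged set is diffuse, we can track the target down to the scale where the set ends. A low-degree polynomial then predicts the labels slightly below that scale. Either this prediction gives a weak learner, or the noise cancels it in every filter region. In the second case the next layer of points inherits diffuseness from the noise, and the argument continues. It has to stop before the enlarged set becomes much larger than the noise.

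\subsection{Related work}

\noindent\textbf{Outlier Removal.} Spectral filters for learning go back at least to \cite{BFKV98,DV04,KLS09,DKS18}. The filter of \cite{GSSV24} has since led to optimal error under contamination \cite{KSTV25,KSTV26}. These last algorithms use a known, well-behaved marginal or an empirical risk minimization oracle. Blanc \cite{Bla26} determines the optimal distribution-free error, also with such an oracle.

\medskip
\noindent\textbf{Distribution-Free Halfspaces.} Better tradeoffs than subsampling are known for halfspaces with a margin \cite{LS11,BS12} and for disjunctions \cite{ABS10}. Under an average-case assumption, ratio $2^{\log^{1-c}d}$ is not achievable in polynomial time \cite{Dan16}. Forster transforms give efficient learners under Massart noise \cite{DKT21,DTK23}. Alman, Patel and Servedio \cite{APS26} combine them with random regions and boosting to learn functions of a few halfspaces from noiseless data in subexponential time. Our learner has the same outer structure.

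\medskip
\noindent\textbf{Robust Subspace Recovery.} Hardt and Moitra \cite{HM13} use radial isotropic position to recover a $k$-dimensional subspace containing more than a $k/d$ fraction of the points, and give evidence of hardness beyond this threshold. For hyperplanes their threshold is $\eta<1/d$. Our $\ell_1$ step is the standard null space argument for decoding by linear programming \cite{CT05}. It was combined with Forster transforms in \cite{DPT21} for Massart noise.

\medskip
\noindent\textbf{Density Decrement.} Passing repeatedly to a subset in which a sparse set becomes sparser is a familiar method in work on the log-rank conjecture \cite{Lov16,ST23}. The accounting in our filtering loop follows that pattern.

\section{Preliminaries}

\noindent\textbf{Notation.} We write $|v|$ for the Euclidean norm, $\|P\|$ for the operator norm, and $\clip_\sigma(t)$ for the point of $[-\sigma,\sigma]$ nearest to $t$. Datasets and samples are multisets. We assume that $d$ exceeds an absolute constant, since subsampling suffices otherwise, and $o(1)$ refers to $d\to\infty$. The parameters $K$ and $g$ always satisfy
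\begin{equation}\label{eq:range}
1\le g\le K\le d^{1/4},\qquad g\le d^{1/20},\qquad g\in\Z .
\end{equation}

\noindent\textbf{Computational Setting.} Input points have $b$-bit integer coordinates. Run-time counts arithmetic operations, including square roots, comparisons and uniform random draws. The published results that we use are stated in Appendix~\ref{app:prelim}.

\medskip
\noindent\textbf{Balanced Position.} Let $X$ consist of $n$ nonzero points spanning a subspace $V$ of dimension $k\le d$, and put $\omega=k/n$. A \emph{balanced position} for $X$ is a family of vectors $u_x=Mx/|Ax|\in\R^k$, with $A$ and $M$ linear and injective on $V$, such that
\[
\omega\sum_{x\in X}u_xu_x^\top=I,\qquad \tfrac12\le|u_x|^2\le2 .
\]
We write $\rho(x,y)=\ip{u_x}{u_y}$. For $T\subseteq X$ and $v\in\R^k$ we write
\[
\mu(T)=\omega|T|,\qquad P_T=\omega\sum_{x\in T}u_xu_x^\top,\qquad \|v\|_T=\omega\sum_{x\in T}|\ip{u_x}{v}| .
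\]
Since $|v|^2=\omega\sum_x\ip{u_x}{v}^2\le\sqrt2\,|v|\,\|v\|_X$, we have
\begin{equation}\label{eq:norms}
|v|\le\sqrt2\,\|v\|_X,\qquad |\ip{u_x}{v}|\le2\|v\|_X,\qquad \omega\sum_{x\in X}\rho(x,y)^2=|u_y|^2\le2 .
\end{equation}
By Fact~\ref{fact:forster}, given any dataset we can efficiently find a subspace containing at least a $1/d$ fraction of it, together with a balanced position for the points in that subspace.

\medskip
\noindent\textbf{Simple Sets.} A \emph{basic set} has the form $\{x:\prod_{j=1}^{\ell}\ip{v_j}{x}\bowtie\theta|Ax|^\ell\}$, where $0\le\ell\le d$, $\theta\in\R$, $A$ is a $d\times d$ matrix, and $\bowtie$ is one of $<,\le,>,\ge$. A \emph{simple set} is an intersection of at most $d^3$ basic sets. Subspaces and their complements are basic sets. So are thresholds on products of the functions $\ip{u_x}{v}$.

\section{Outlier Removal Procedure}\label{sec:filter}

Fix a balanced position for $X$. For $T\subseteq X$ and $y\in X$, define
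\[
q_T(y)=u_y^\top P_Tu_y,\qquad \Gamma(y)=\{x\in X:|\rho(x,y)|\ge d^{-1/3}\},\qquad \nu_T(y)=\mu(T\cap\Gamma(y)).
\]
The score $q_T(y)$ is the second moment of $T$ in the direction of $y$. The score $\nu_T(y)$ is the mass of the points of $T$ that are noticeably correlated with $y$. By \eqref{eq:norms}, $\mu(\Gamma(y))\le2d^{2/3}$.

\begin{definition}[Diffuse Sets]\label{def:diffuse}
A set $T\subseteq X$ is \emph{$(K,g)$-diffuse} if $|T|\le Kn/d$ and the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\omega\sum_{y\in Q}q_T(y)\le g$ for every $Q\subseteq X$ with $\mu(Q)\le d^{2/3}$.
\item $\mu(\{y:\nu_T(y)>g\})\le1/d$.
\end{enumerate}
In particular, $\mu(T)\le K$.
\end{definition}

The procedure below never looks at the labels and does not know which points are outliers. It makes them diffuse with a probability far greater than $e^{-K}$ when $g\gg\log d$.

\begin{theorem}[Outlier Removal, see Appendix~\ref{app:filter}]\label{thm:filter}
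Let $X_0$ consist of $m$ nonzero points, and let $S\subseteq X_0$ satisfy $|S|\le Km/(2d)$. Algorithm~\ref{alg:filter} runs in time $\poly(m,d,b)$ and outputs the intersection $X$ of $X_0$ with a simple set, together with a balanced position for $X$. With probability at least $d^{-O(K/g)}$, both of the following hold.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $|X|\ge d^{-O(K/g)}m$.
\item $S\cap X$ is $(K,g)$-diffuse.
\end{enumerate}
\end{theorem}

\begin{algorithm}[H]
\caption{Outlier Removal without a Reference}\label{alg:filter}
\KwIn{Dataset $X_0$, parameters $K,g$}
\KwOut{A subset $X$ and a balanced position for it (failure if $X$ becomes empty)}
Set $X\leftarrow X_0$ and draw $i^*$ uniformly from $\{0,\dots,\lfloor8K/g\rfloor\}$\;
\For{$i=0,1,\dots,i^*$}{
Split balanced pieces off $X$ using Fact~\ref{fact:forster}, until fewer than $|X|/d$ points remain\;
Replace $X$ by a uniformly random piece\;
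\lIf{$i=i^*$}{return $X$ and its position}
Draw $y\in X$ and $\theta\in[0,2]$ uniformly\;
Toss a fair coin, and replace $X$ by $\{x\in X:\rho(x,y)^2>\theta|u_x|^2\}$ or by $X\setminus\Gamma(y)$\;
}
\end{algorithm}

We use diffuseness through the next lemma, which turns it into spectral bounds with a short list of exceptions. Let $C$ be a large absolute constant and set
\[
t=400g+1,\qquad \beta=\frac1{30t},\qquad L=\lceil C\log d/\beta\rceil .
\]
Let $Y$ be a sequence of $d^5$ independent uniform points of $X$, and let $Y_1$ be its first $kL$ points. For $N\subseteq Y_1$, put $\widehat P_N=\frac1L\sum_{y\in N}u_yu_y^\top$.

\begin{lemma}[Spectral Boundedness, see Appendix~\ref{app:bounded}]\label{lem:bounded}
Let $T$ be $(K,g)$-diffuse. With probability at least $1/2$ over $Y$, there are a subspace $W$ spanned by $O(g^4\log d)$ vectors $u_y$ with $y\in Y$, and a set $J\subseteq Y_1$ of size $O(g^5\log d)$, for which the following hold.
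\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\|z\|_T\le\frac14\|z\|_X$ for all $z\in W^\perp$.
\item $\widehat P_{Y_1}\succeq0.49\,I$ and $\|\widehat P_{(Y_1\cap T)\setminus J}\|\le3\beta$, and $\widehat P_J$ has fewer than $t$ eigenvalues above $1/8$.
\item For all $e,e'\in\R^k$ and $\sigma,s>0$: if $|\clip_\sigma\ip{u_x}{e}-\clip_\sigma\ip{u_x}{e'}|\le s$ holds for all $x\in Y$, then it holds for all but $d^{-3}n$ points $x\in X$.
\end{enumerate}
\end{lemma}

We call such a triple $(Y,W,J)$ \emph{good for $T$}. Given $Y$, there are only $\exp(O(g^5\log^2d))$ choices of $(W,J)$, and our algorithms try all of them. For $K\ge\log d$, we balance this cost against Theorem~\ref{thm:filter} by taking
\begin{equation}\label{eq:g}
g=\big\lceil(K/\log d)^{1/6}\big\rceil,\qquad\text{so that}\qquad \frac Kg\log d+g^5\log^2d=O(\tau(K)).
\end{equation}

\noindent\textbf{Proof overview.} The random regions $\{x:\rho(x,y)^2>\theta|u_x|^2\}$ cover every point equally often. If (i) fails, the regions with $y\in Q$ carry many outliers but few points, so a noticeable share of the other regions has a lower outlier rate. If (ii) fails, deleting $\Gamma(y)$ has the same effect. Either way the rate drops by $\Omega(g/d)$, and this can happen only $O(K/g)$ times. For the lemma, Cauchy--Schwarz bounds the total correlation of $y$ with $T$ by about $\sqrt{\nu_T(y)q_T(y)}$. This is small except on a set of mass $\poly(g)$, and $W$ and $J$ record the sampled points of that set.

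\medskip
\noindent\textbf{Comparison with \cite{GSSV24}.} From that work we take the one-sided spectral condition. Both methods also use squared-polynomial regions when it fails, and follow the filter by regression. Their filter is computed by comparing the data with clean samples. Ours is guessed, so its guarantee concerns outliers removed per guessed bit. Their filter also reaches boundedness in every direction, whereas ours leaves a few exceptional directions. The next section handles those.

\section{Exact Recovery with Arbitrary Outliers}\label{sec:recovery}

\subsection{Regression with Diffuse Outliers}

In this subsection, $T$ is $(K,g)$-diffuse, $(Y,W,J)$ is good for $T$, and $w\in\R^k$ is an unknown unit vector with
\[
|\ip{u_x}{w}|\le a\quad\text{for all }x\in X\setminus T .
\]
We put $R=\|w\|_{X\setminus T}\le da$. Exact recovery is the case $a=0$, and halfspaces will need $a>0$. The first lemma turns a subspace near $w$ into a list of candidates at a finer scale.

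\begin{lemma}[Refinement]\label{lem:refine}
Given a subspace $E$ with $\dim E<t$, a scale $\sigma>0$ and a mesh $s\in\{\sigma/d^5,\sigma/d^{10}\}$, one can compute a list $\cL(E,\sigma,s)$ of $\exp(O(g^4\log^2d))$ vectors, in time $\poly(n,d,1+|\log s|)$ per vector, with the following property. If $\dist(w,E)\le\sigma$ and $a\le\sigma/2$, then $w$ is a convex combination of vectors $w_i$, each of which satisfies:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $|\clip_\sigma\ip{u_x}{w_i}-\clip_\sigma\ip{u_x}{w}|\le s$ for all $x\in Y$, and for all but $d^{-3}n$ points $x\in X$;
\item $\|v_i-w_i\|_X\le6R+9ds$ for some $v_i\in\cL(E,\sigma,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=E+W$ and $r=\dim F=O(g^4\log d)$. Fix orthonormal coordinates on $F$. Consider the equations $\ip{u_y}{\cdot}=js$, for $y\in Y$ and integers $|j|\le3\sigma/s$, together with the equations of the facets of the cube $[-1,1]^r$. Enumerate the $d^{O(r)}$ points $\tilde e$ of the cube that are the unique solution in $F$ of $r$ of these equations. For each one, use the ellipsoid method to find $\tilde z$ in the unit ball of $W^\perp$ that minimizes $\|\tilde e+\tilde z\|_X$ up to an additive $ds$. Add $\tilde e+\tilde z$ to the list.

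Write $w=e+z$ with $e\in F$ and $z\perp F$, so that $|e|\le1$ and $|z|\le\min(1,\sigma)$. The numbers $js$ cut the line into closed intervals and two closed rays. For each $y\in Y$, pick one of these that contains $\ip{u_y}{e}$. The points $e'$ of the cube for which every $\ip{u_y}{e'}$ lies in the chosen set form a polytope containing $e$. Its vertices $\tilde e_i$ were all enumerated. Put $w_i=\tilde e_i+z$, so that $w$ is a convex combination of the $w_i$.

By construction, $|\clip_{3\sigma}\ip{u_x}{\tilde e_i}-\clip_{3\sigma}\ip{u_x}{e}|\le s$ on $Y$. By Lemma~\ref{lem:bounded}(c), the same holds on $X$ outside a set $T'$ of at most $d^{-3}n$ points. We have $|\ip{u_x}{z}|\le2\sigma$, and $\clip_\sigma(\alpha+\zeta)=\clip_\sigma(\clip_{3\sigma}(\alpha)+\zeta)$ whenever $|\zeta|\le2\sigma$. This proves (a).

Let $v_i$ be the list entry produced from $\tilde e_i$, and put $h=v_i-w_i\in W^\perp$ and $G=X\setminus(T\cup T')$. On $G$ we have $|\ip{u_x}{w}|\le\sigma/2$, so (a) gives $|\ip{u_x}{w_i-w}|\le s$ there. Hence $\|w_i\|_G\le R+ds$. Since $z$ was feasible in the minimization,
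\[
\|w_i\|_X+ds\ \ge\ \|w_i+h\|_X\ \ge\ \|w_i\|_{T\cup T'}-\|h\|_{T\cup T'}+\|h\|_G-\|w_i\|_G .
\]
Thus $\|h\|_G-\|h\|_{T\cup T'}\le2R+3ds$. Lemma~\ref{lem:bounded}(a) and \eqref{eq:norms} give $\|h\|_{T\cup T'}\le(\frac14+2d^{-2})\|h\|_X\le\frac13\|h\|_X$. So $\frac13\|h\|_X\le2R+3ds$, which is (b).
\end{proof}

We cannot afford to guess the right list entry at every scale. Algorithm~\ref{alg:track} instead keeps every candidate whose outliers are spectrally bounded, and fits one small subspace to all of them. Here $\vol(\mathcal I)$ is the volume of the parallelepiped spanned by the vectors in $\mathcal I$, with $\vol(\emptyset)=1$.

\begin{algorithm}[H]
\caption{Subspace Tracking}\label{alg:track}
\KwIn{A balanced position for $X$, a triple $(Y,W,J)$, an integer $B$}
\KwOut{Subspaces $E_0=\{0\},E_1,\dots,E_B$}
\For{$j=0,\dots,B-1$}{
Set $\sigma=2^{-j}$, $s=\sigma/d^5$, $s'=32ds$ and $\theta=3t\sqrt d\,s'$\;
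For $v\in\cL(E_j,\sigma,s)$, let $N(v)=\{y\in Y_1\setminus J:|\ip{u_y}{v}|>s'\}$\;
Let $\cV=\{v\in\cL(E_j,\sigma,s):\|\widehat P_{N(v)}\|\le3\beta\}$\;
Find $\mathcal I\subseteq\cV$ with $|\mathcal I|\le t$ that maximizes $\vol(\mathcal I)/\theta^{|\mathcal I|}$, and stop if $|\mathcal I|=t$\;
Set $E_{j+1}=\operatorname{span}(\mathcal I)$\;
}
\end{algorithm}

\begin{lemma}[Tracking]\label{lem:track}
Algorithm~\ref{alg:track} runs in time $\exp(O(g^5\log^2d))\poly(n,d,B)$. For a good triple it does not stop early, so every $E_j$ has dimension less than $t$. Moreover, $\dist(w,E_j)\le2^{-j}$ if $j=0$ or $2^{-j}\ge d^5a/2$.
\end{lemma}

\begin{proof}
The run-time follows by trying all subsets $\mathcal I$ of size at most $t$.

Take any $v_1,\dots,v_t\in\cV$. By Lemma~\ref{lem:bounded}(b), there is a unit vector $\alpha\in\R^t$ such that $v=\sum_i\alpha_iv_i$ is orthogonal to all eigenvectors of $\widehat P_J$ with eigenvalue above $1/8$. If $y\in Y_1$ lies outside $J$ and outside every $N(v_i)$, then $|\ip{u_y}{v}|\le\sqrt t\,s'$. Therefore
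\[
0.49|v|^2\le v^\top\widehat P_{Y_1}v\le\tfrac18|v|^2+3\beta t|v|^2+kts'^2 .
\]
As $3\beta t=0.1$, this gives $|v|\le2\sqrt{td}\,s'$.

Suppose that the maximizer $\mathcal I$ had $t$ elements. Deleting one cannot increase the objective, so each is at distance at least $\theta$ from the span of the others. Some $|\alpha_i|$ is at least $1/\sqrt t$, so $|v|\ge\theta/\sqrt t=3\sqrt{td}\,s'$, a contradiction. Hence $|\mathcal I|<t$. Adding an element cannot increase the objective either, so every vector in $\cV$ is within distance $\theta$ of $E_{j+1}$.

The distance bound is clear for $j=0$. Assume it for $j$, and let $2^{-j-1}\ge d^5a/2$. Then $a\le s$ and $R\le ds$, so the vectors of Lemma~\ref{lem:refine} satisfy $\|v_i-w_i\|_X\le15ds$. By \eqref{eq:norms} and part (a) of that lemma, every $y\in Y_1\setminus T$ has
\[
|\ip{u_y}{v_i}|\le a+s+30ds\le s' .
\]
So $N(v_i)\subseteq(Y_1\cap T)\setminus J$, and $v_i\in\cV$ by Lemma~\ref{lem:bounded}(b). Also $|v_i-w_i|\le s'$. Since $w$ is a convex combination of the $w_i$ and $t\le d$,
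\[
\dist(w,E_{j+1})\le s'+\theta\le128\,d^{5/2}s\le\sigma/2 . \qedhere
\]
\end{proof}

\subsection{Recovering a Hyperplane}

\begin{theorem}[Hyperplane Recovery]\label{thm:recovery}
There is an absolute constant $C_0$ for which the following holds. Let $\log d\le\eta d\le d^{1/5}$ and $\tau=\tau(\eta d)$. Let $X_0$ consist of $m$ nonzero points of $\Z^d$, and suppose that $X_0\setminus S$ lies in a hyperplane $H$ through the origin, where $|S|\le\eta m$. Suppose also that every subspace of dimension $d-2$ contains at most $e^{-C_0\tau}m$ points of $X_0\setminus S$. Then, given $X_0$ and $\eta$, one can find $H$ with probability at least $0.99$ in time $e^{O(\tau)}\poly(m,d,b)$.
\end{theorem}

\begin{proof}
Take $K=2\eta d$ and $g$ as in \eqref{eq:g}. We describe one trial, which lists candidate hyperplanes. Run Algorithm~\ref{alg:filter}. With probability $e^{-O(\tau)}$ it returns a set $X$ of size $n\ge e^{-O(\tau)}m$ in which $T=S\cap X$ is diffuse. If $C_0$ is large, every subspace of dimension $d-2$ contains at most $n/4$ points of $X\setminus T$. List the span of $X$ if it is a hyperplane. This finds $H$ when $X\subseteq H$.

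Otherwise there is a unit vector $w\in\R^k$ such that $\ip{u_x}{w}=0$ exactly when $x\in H$. As $H$ is spanned by input points, Fact~\ref{fact:forster} gives $|\ip{u_x}{w}|\ge2^{-B}$ for $x\in X\setminus H$, where $B=\poly(m,d,b)$. Draw $Y$. Until the sampled points of $X\setminus T$ span $H$, each new draw enlarges their span with probability at least $1/2$. So with probability at least $1/3$, the set $Y\cap H$ spans $H$ and some triple $(Y,W,J)$ is good for $T$.

For each choice of $(W,J)$, run Algorithm~\ref{alg:track}. Put $\sigma=2^{-B}$ and $s=\sigma/d^5$. For each $v\in\cL(E_B,\sigma,s)$, list the span of $\{y\in Y:|\ip{u_y}{v}|\le\sigma/2\}$ if it is a hyperplane. For the good triple, apply Lemmas~\ref{lem:track} and~\ref{lem:refine} with $a=R=0$. They give a $v$ with $|\ip{u_y}{v}|\le19ds$ on $Y\cap H$ and $|\ip{u_y}{v}|\ge\sigma-19ds$ on $Y\setminus H$. So $H$ is listed.

Repeat the trial $e^{O(\tau)}$ times, and return a listed hyperplane that contains at least $(1-\eta)m$ points. Any such hyperplane shares at least $(1-2\eta)m$ points of $X_0\setminus S$ with $H$, and therefore equals $H$.
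\end{proof}

For linear regression, apply the theorem to the pairs (covariate, label) in $\R^{d+1}$. If every $d$ clean covariates are linearly independent, then a subspace of dimension $d-1$ contains fewer than $d$ clean examples. The hypothesis thus holds once $m\ge e^{O(\tau)}$.

\section{Learning Halfspaces with Nasty Noise}\label{sec:halfspace}

\begin{theorem}[Halfspaces with Nasty Noise]\label{thm:halfspace}
Let $\eps,\eta\in(0,1)$ be such that $\Lambda=\eta d/\eps$ lies in $[\log d,d^{1/5}]$. There is an algorithm that learns halfspaces under any distribution on $b$-bit points of $\R^d$, with nasty noise of rate $\eta$, to error $\eps$ with probability at least $0.99$. Its sample and time complexity are $e^{O(\tau(\Lambda))}\poly(d,b,1/\eps)$.
\end{theorem}

The main step is a weak learner for a fixed labeled dataset.

\begin{lemma}[Weak Learning]\label{lem:weak}
Let $\log d\le K\le 10d^{1/5}$ and $\tau=\tau(K)$. Let $X_0$ consist of $m$ points with labels $\chi(x)\in\{\pm1\}$. Suppose that some $w^*$ has $\ip{w^*}{x}\ne0$ on all of $X_0$, and $\chi(x)=\sign\ip{w^*}{x}$ outside a set $S$ of size at most $Km/(2d)$. Then, with probability at least $1/2$ and in time $e^{O(\tau)}\poly(m,d,b)$, one can find a simple set $U$ with
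\[
\Big|\sum_{x\in X_0\cap U}\chi(x)\Big|\ge e^{-O(\tau)}m .
\]
\end{lemma}

\begin{proof}
We describe a trial that lists $e^{O(\tau)}\poly(m,d,b)$ simple sets, one of which works with probability $e^{-O(\tau)}$. The lemma follows by repeating the trial and keeping the best set.

Take $g$ as in \eqref{eq:g}. Then $(12K,12g)$ also satisfies \eqref{eq:range}. Run Algorithm~\ref{alg:filter}, and assume that it succeeds. From now on, $S$ denotes the $(K,g)$-diffuse set $S\cap X$. By linear programming, we may take $w^*$ to be an integer vector of polynomial bit length. So there is a unit vector $w\in\R^k$ such that $f(x)=\ip{u_x}{w}$ has the sign of $\ip{w^*}{x}$, and $|f(x)|\ge2^{-B}$ on $X$ with $B=\poly(m,d,b)$.

\medskip
\noindent\emph{Step 1: The critical scale.} Put $T_a=S\cup\{x\in X:|f(x)|>a\}$. The set $T_2=S$ is $(12K,12g)$-diffuse. For $a<2^{-B}$ the set $T_a=X$ is too large to be diffuse. So there is a power of two $a\in[2^{-B},2]$ such that
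\begin{equation}\label{eq:critical}
T_a\text{ is $(12K,12g)$-diffuse and }T_{a/2}\text{ is not.}
\end{equation}
Let $R=\|w\|_{X\setminus T_a}$ and $\kappa=\lceil R/a\rceil+1\le d+1$. The trial enumerates $a$ and $\kappa$.

\medskip
\noindent\emph{Step 2: Approximating $w$ at this scale.} Draw $Y$, enumerate $(W,J)$, and run Algorithm~\ref{alg:track}, all with parameters $(12K,12g)$. With probability at least $1/2$, some triple is good for $T_a$. Put $\sigma=d^5a$ and $s=\sigma/d^{10}$, and let $j\ge0$ be least with $2^{-j}\le\sigma$. Lemma~\ref{lem:track} gives $\dist(w,E_j)\le\sigma$. Lemma~\ref{lem:refine} then gives a vector $w_1$ and an enumerated vector $v_1\in\cL(E_j,\sigma,s)$ such that $h=w_1-v_1$ has $\|h\|_X\le6\kappa a$, and
\begin{equation}\label{eq:clip}
|\clip_\sigma\ip{u_x}{w_1}-\clip_\sigma f(x)|\le s\quad\text{outside a set $T'$ with }\mu(T')\le d^{-2}.
\end{equation}

We shrink the error by Maurey's sampling argument \cite{Pis81}. Let $\ell=\lceil K^{2/3}\rceil$. The trial draws $y_1,\dots,y_\ell\in X$ and signs $\xi_1,\dots,\xi_\ell$ uniformly, enumerates $\alpha\in\{0,a,2a,\dots,6\kappa a\}$, and sets
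\[
v=v_1+\frac\alpha\ell\sum_{i=1}^\ell\xi_iu_{y_i},\qquad \sigma_1=40a\big(\kappa K^{-1/3}+1\big).
\]
We claim that, with probability at least $\frac12(4d)^{-\ell}$, some $\alpha$ gives
\begin{equation}\label{eq:maurey}
|w_1-v|\le12\kappa aK^{-1/3}+\sqrt2\,a\le\frac{\sigma_1}{2\sqrt2}.
\end{equation}
If $h=0$, take $\alpha=0$. Otherwise $h=\omega\sum_y\ip{u_y}{h}u_y=\|h\|_X\,\E[\xi u_y]$, where $y$ has probability $\omega|\ip{u_y}{h}|/\|h\|_X$ and $\xi=\sign\ip{u_y}{h}$. An average of $\ell$ independent copies of $\|h\|_X\,\xi u_y$ has mean squared error at most $2\|h\|_X^2/\ell$. With probability at least $1/2$, it is therefore within $2\|h\|_X/\sqrt\ell$ of $h$. Rounding $\|h\|_X$ down to a multiple of $a$ adds at most $\sqrt2\,a$. By \eqref{eq:norms}, this law on $(y,\xi)$ is at most $4d$ times the uniform law, which proves the claim.

\medskip
\noindent\emph{Step 3: A predictor.} Let $D$ be the least odd integer above $10^4K^{2/3}$, and let $p$ be the polynomial of Lemma~\ref{lem:poly}. For the analysis, define
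\[
\psi(x)=\begin{cases}\sign\ip{u_x}{v}&\text{if }|\ip{u_x}{v}|>\sigma_1,\\[2pt]
p\big(\ip{u_x}{w_1}/(2\sigma_1)\big)&\text{otherwise,}\end{cases}
\qquad
\lambda=\frac{2\sigma_1}{D}\le0.008\,a\Big(\frac\kappa K+1\Big).
\]
By \eqref{eq:maurey}, $|\ip{u_x}{w_1-v}|\le\sigma_1/2$ for every $x$, so $|\psi|\le1$. Note also that $2s<\sigma_1<\sigma/2$.

Consider $x\notin S\cup T'$. In the first case, $\ip{u_x}{w_1}$ has the sign of $\ip{u_x}{v}$ and magnitude above $\sigma_1/2$. By \eqref{eq:clip}, $f(x)$ has that sign too, so $\chi(x)\psi(x)=1$. In the second case, \eqref{eq:clip} gives $|f(x)-\ip{u_x}{w_1}|\le s$ and $|f(x)|\le2\sigma_1$. Using Lemma~\ref{lem:poly} and $s=a/d^5$, in both cases we get
\[
\chi(x)\psi(x)\ge\tfrac15\min\big(1,|f(x)|/\lambda\big)-d^{-4}.
\]
Summing, every $\varphi:X\to[0,4]$ satisfies
\begin{equation}\label{eq:corr}
\omega\sum_{x\in X}\varphi\chi\psi\ \ge\ \frac\omega5\sum_{x\notin S}\varphi\min\big(1,|f|/\lambda\big)-\omega\sum_{x\in S}\varphi-6d^{-2}.
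\end{equation}

\medskip
\noindent\emph{Step 4: Some test correlates with the labels.} Let $\Phi$ consist of the constant function $1$ and the functions $\rho(\cdot,y)^2$ and $\ind_{\Gamma(y)}$ for $y\in X$. We claim that some $\varphi\in\Phi$ has $\omega\sum_x\varphi\chi\psi\ge d^{-2}$. Suppose not.

If $\lambda>a$, then $\kappa>124K$. Hence $\lambda\le0.01a\kappa/K$ and $R\ge(\kappa-2)a\ge0.9\kappa a$. Outside $T_a$ we have $|f|<\lambda$, so \eqref{eq:corr} with $\varphi=1$ gives $18K\le R/(5\lambda)\le K+7d^{-2}$. This is false.

If $\lambda\le a$, then $\min(1,|f|/\lambda)\ge1/2$ on $T_{a/2}\setminus S$. So \eqref{eq:corr} gives
\[
\omega\sum_{x\in T_{a/2}}\varphi(x)\le11\,\omega\sum_{x\in S}\varphi(x)+70d^{-2}\qquad\text{for all }\varphi\in\Phi .
\]
For the three kinds of $\varphi$, this yields
\[
|T_{a/2}|\le12Kn/d,\qquad q_{T_{a/2}}\le11q_S+70d^{-2},\qquad \nu_{T_{a/2}}\le11\nu_S+70d^{-2}.
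\]
Since $S$ is $(K,g)$-diffuse, $T_{a/2}$ is $(12K,12g)$-diffuse. This contradicts \eqref{eq:critical} and proves the claim.

\medskip
\noindent\emph{Step 5: Finding a simple set.} The only unknown in $\psi$ is $w_1-v$, which has norm at most $\sigma_1$. Expand $p(\ip{u_x}{w_1}/(2\sigma_1))$ into monomials of degree less than $2D$ in $\ip{u_x}{v}/\sigma_1$ and the coordinates of $u_x$. By Lemma~\ref{lem:poly}, the absolute values of the coefficients sum to $d^{O(D)}$. So $|\omega\sum_x\chi F|\ge d^{-O(D)}$ for some $F$ among the functions
\[
\varphi\,\ind\{\ip{u_x}{v}>\sigma_1\},\qquad \varphi\,\ind\{\ip{u_x}{v}<-\sigma_1\},\qquad \varphi\,\ind\{|\ip{u_x}{v}|\le\sigma_1\}\cdot(\text{a monomial}),
\]
with $\varphi\in\Phi$. There are $nd^{O(D)}$ such functions, all known to the trial, and each is bounded by $2^{O(D)}$. We have
\[
F=\int_0^{2^{O(D)}}\big(\ind\{F>\theta\}-\ind\{F<-\theta\}\big)\,d\theta ,
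\]
so on one of these level sets the labels sum to at least $d^{-O(D)}n$ in absolute value. Each $F$ has $O(n)$ distinct level sets in $X$, and each is cut out by at most three basic sets. The trial lists their intersections with the simple set from Algorithm~\ref{alg:filter}. Finally, $n\ge e^{-O(\tau)}m$ and $(D+\ell)\log d=O(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:halfspace}]
Draw $m$ corrupted examples and append a coordinate equal to $1$. After a small shift of the threshold, the target is homogeneous and no example lies on its boundary. Take $K=9\Lambda$ and $\tau=\tau(K)$, and let $\gamma=e^{-O(\tau)}$ be the correlation guaranteed by Lemma~\ref{lem:weak} in dimension $d+1$.

Run smooth boosting (Fact~\ref{fact:boost}) with target error $\eps/2$. Each distribution that it produces gives the corrupted examples weight at most $2\eta/\eps\le K/(4(d+1))$. Approximate this distribution, within total variation distance $\min(\gamma,1/d)/8$, by the uniform distribution on a multiset of size $\poly(m,d,1/\gamma)$. Lemma~\ref{lem:weak} applies to that multiset, and yields a hypothesis $\pm\ind_U$ with correlation at least $\gamma/2$. Repetition makes the total failure probability at most $0.001$.

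The output is the sign of a sum of $e^{O(\tau)}/\eps$ signed indicators of simple sets. It errs on at most an $\eps/2+\eta\le0.6\eps$ fraction of the clean sample. By Fact~\ref{fact:vc}, such hypotheses have VC dimension $e^{O(\tau)}\poly(d,1/\eps)$. Uniform convergence finishes the proof for $m=e^{O(\tau)}\poly(d,1/\eps)$.
\end{proof}

\begin{corollary}[Agnostic Learning]\label{cor:agnostic}
Let $\log d\le\Lambda\le d^{1/5}$. Consider any distribution on labeled $b$-bit points, and let $\opt$ be the error of the best halfspace. With probability at least $0.9$, one can find a classifier with error $O(\frac d\Lambda\,\opt+\eps)$ in time $e^{O(\tau(\Lambda))}\poly(d,b,1/\eps)$.
\end{corollary}

\begin{proof}
Let $\eps'\ge\max(\eps,4d\,\opt/\Lambda)$ and $\eta=\Lambda\eps'/d$. By a Chernoff bound, with high probability the best halfspace mislabels at most an $\eta$ fraction of a large sample. This is nasty noise of rate $\eta$, so Theorem~\ref{thm:halfspace} gives error at most $\opt+\eps'$. Try each $\eps'\in\{\eps,2\eps,4\eps,\dots\}$ below $1$, and choose the best output on fresh examples.
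\end{proof}

\noindent\textbf{Limitations and Future Work.} Because of the logarithmic factors, we do not improve the ratio $d/\log d$ in polynomial time. Our analysis needs a polynomially small noise rate, and the algorithms use as many examples as they use time. RANSAC, by contrast, needs only $\poly(d)$ points. We have no reason to believe that the exponent $5/6$ is optimal. It remains open whether ratio $d^{1-c}$ can be achieved in polynomial time for some $c>0$.

\begin{thebibliography}{KSTV26}
\small
\bibitem[ABS10]{ABS10} P.~Awasthi, A.~Blum, O.~Sheffet. Improved guarantees for agnostic learning of disjunctions. \emph{COLT}, 2010.
\bibitem[APS26]{APS26} J.~Alman, S.~Patel, R.~Servedio. Learning functions of halfspaces. arXiv:2603.08700, 2026.
\bibitem[BEK02]{BEK02} N.~Bshouty, N.~Eiron, E.~Kushilevitz. PAC learning with nasty noise. \emph{Theoret. Comput. Sci.}, 2002.
\bibitem[BFKV98]{BFKV98} A.~Blum, A.~Frieze, R.~Kannan, S.~Vempala. A polynomial-time algorithm for learning noisy linear threshold functions. \emph{Algorithmica}, 1998.
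\bibitem[Bla26]{Bla26} G.~Blanc. Robust learning with optimal error. arXiv:2604.02555, 2026.
\bibitem[BS12]{BS12} A.~Birnbaum, S.~Shalev-Shwartz. Learning halfspaces with the zero-one loss: time-accuracy tradeoffs. \emph{NIPS}, 2012.
\bibitem[CT05]{CT05} E.~Cand\`es, T.~Tao. Decoding by linear programming. \emph{IEEE Trans. Inform. Theory}, 2005.
\bibitem[Dan16]{Dan16} A.~Daniely. Complexity theoretic limitations on learning halfspaces. \emph{STOC}, 2016.
\bibitem[DKS18]{DKS18} I.~Diakonikolas, D.~Kane, A.~Stewart. Learning geometric concepts with nasty noise. \emph{STOC}, 2018.
\bibitem[DKT21]{DKT21} I.~Diakonikolas, D.~Kane, C.~Tzamos. Forster decomposition and learning halfspaces with noise. \emph{NeurIPS}, 2021.
\bibitem[DPT21]{DPT21} I.~Diakonikolas, J.~Park, C.~Tzamos. ReLU regression with Massart noise. \emph{NeurIPS}, 2021.
\bibitem[DTK23]{DTK23} I.~Diakonikolas, C.~Tzamos, D.~Kane. A strongly polynomial algorithm for approximate Forster transforms and its application to halfspace learning. \emph{STOC}, 2023.
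\bibitem[DV04]{DV04} J.~Dunagan, S.~Vempala. Optimal outlier removal in high-dimensional spaces. \emph{J. Comput. Syst. Sci.}, 2004.
\bibitem[FB81]{FB81} M.~Fischler, R.~Bolles. Random sample consensus. \emph{Commun. ACM}, 1981.
\bibitem[GJ95]{GJ95} P.~Goldberg, M.~Jerrum. Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Machine Learning}, 1995.
\bibitem[GSSV24]{GSSV24} S.~Goel, A.~Shetty, K.~Stavropoulos, A.~Vasilyan. Tolerant algorithms for learning with arbitrary covariate shift. \emph{NeurIPS}, 2024.
\bibitem[HM13]{HM13} M.~Hardt, A.~Moitra. Algorithms and hardness for robust subspace recovery. \emph{COLT}, 2013.
\bibitem[HW87]{HW87} D.~Haussler, E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 1987.
\bibitem[KL93]{KL93} M.~Kearns, M.~Li. Learning in the presence of malicious errors. \emph{SIAM J. Comput.}, 1993.
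\bibitem[KLS09]{KLS09} A.~Klivans, P.~Long, R.~Servedio. Learning halfspaces with malicious noise. \emph{JMLR}, 2009.
\bibitem[KSTV25]{KSTV25} A.~Klivans, K.~Stavropoulos, K.~Tian, A.~Vasilyan. The power of iterative filtering for supervised learning with (heavy) contamination. arXiv:2505.20177, 2025.
\bibitem[KSTV26]{KSTV26} A.~Klivans, K.~Stavropoulos, S.~Tikhonov, A.~Vasilyan. Efficient robust learning at the information-theoretic limit. arXiv:2609.17655, 2026.
\bibitem[Lov16]{Lov16} S.~Lovett. Communication is bounded by root of rank. \emph{J. ACM}, 2016.
\bibitem[LS11]{LS11} P.~Long, R.~Servedio. Learning large-margin halfspaces with more malicious noise. \emph{NIPS}, 2011.
\bibitem[Pis81]{Pis81} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, 1980--81.
\bibitem[Ser03]{Ser03} R.~Servedio. Smooth boosting and learning with malicious noise. \emph{JMLR}, 2003.
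\bibitem[ST23]{ST23} B.~Sudakov, I.~Tomon. Matrix discrepancy and the log-rank conjecture. arXiv:2311.18524, 2023.
\bibitem[Tro12]{Tro12} J.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 2012.
\end{thebibliography}

\appendix

\section{Extended Preliminaries}\label{app:prelim}

\begin{fact}[Forster Transform \cite{DKT21,DTK23}]\label{fact:forster}
Given a multiset of $n$ nonzero $b$-bit points in $\Z^d$, one can compute in time $\poly(n,d,b)$ a subspace $V$ of some dimension $k\ge1$ that contains at least a $k/d$ fraction of them, and an invertible map $A:V\to V$ of polynomial bit length. The second moment matrix $\Sigma$ of the unit vectors $Ax/|Ax|$, over the points in $V$, satisfies $0.9I\preceq k\Sigma\preceq1.1I$ on $V$.
\end{fact}

Setting $u_x=(k\Sigma)^{-1/2}Ax/|Ax|$, in orthonormal coordinates on $V$, gives a balanced position. Let $w^*$ be an integer vector of polynomial bit length that does not vanish on $V$. Then there are a unit vector $w$ and a scalar $c>0$ with $\ip{u_x}{w}=c\ip{w^*}{x}/|Ax|$. Both $1/c$ and $|Ax|$ are at most $2^{\poly(n,d,b)}$. So every nonzero $\ip{u_x}{w}$ has magnitude at least $2^{-B}$, for a fixed polynomial $B=\poly(n,d,b)$.

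\begin{fact}[Matrix Chernoff \cite{Tro12}]\label{fact:chernoff}
Let $Z_i$ be independent $k\times k$ matrices with $0\preceq Z_i\preceq cI$ and $\sum_i\E Z_i=I$. Then $\frac12I\preceq\sum_iZ_i\preceq2I$, except with probability $2ke^{-1/(8c)}$.
\end{fact}

\begin{fact}[Nets \cite{HW87}]\label{fact:net}
For a family of sets of VC dimension $v$, a sample of size $O(\frac v\delta\log\frac v\delta)$ meets every member of measure at least $\delta$, with probability at least $0.99$.
\end{fact}

\begin{fact}[VC Dimension \cite{GJ95}]\label{fact:vc}
Suppose that membership in a set with $r$ real parameters is given by a fixed Boolean formula in $N$ polynomial inequalities, each of degree at most $\Delta$ in the parameters. Then the family has VC dimension $O(r\log(2N\Delta))$.
\end{fact}

After squaring, a basic set is described by $O(1)$ polynomial inequalities of degree $O(d)$ in $O(d^2)$ parameters. So signs of sums of $N$ signed indicators of simple sets have VC dimension $\poly(d,N)$.

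\begin{fact}[Smooth Boosting \cite{Ser03}]\label{fact:boost}
Given $m$ labeled examples and $\delta,\gamma\in(0,1/2)$, SmoothBoost calls a weak learner only on distributions that give each example weight at most $1/(\delta m)$. If every call returns a $[-1,1]$-valued hypothesis with correlation at least $\gamma$, then after $O(1/(\delta\gamma^2))$ calls the sign of their sum errs on at most $\delta m$ examples.
\end{fact}

\section{Additional Tools}\label{app:tools}

\begin{lemma}\label{lem:sample}
Fix a balanced position, a set $N\subseteq X$ and $\delta>0$. Draw $kL'$ uniform points of $X$, and let $\widehat P=\frac1{L'}\sum u_yu_y^\top$, where the sum is over the draws that lie in $N$. Except with probability $2ke^{-\delta L'/16}$,
\[
\tfrac12(P_N-\delta I)\preceq\widehat P\preceq2P_N+\delta I .
\]
\end{lemma}

\begin{proof}
We have $\E\widehat P=P_N$. Conjugate $\widehat P+\delta I$ by $(P_N+\delta I)^{-1/2}$. The result has mean $I$, and each random summand has norm at most $2/(\delta L')$. Split the deterministic term into summands of at most this norm, and apply Fact~\ref{fact:chernoff}.
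\end{proof}

\begin{lemma}\label{lem:poly}
For odd $D\ge1$, there is an odd polynomial $p$ of degree $2D-1$ such that $|p|\le1$ and $|p'|\le3D$ on $[-1,1]$, and $p(x)\ge\frac15\min(1,Dx)$ on $[0,1]$. The absolute values of its coefficients sum to $2^{O(D)}$.
\end{lemma}

\begin{proof}
Let $F(x)=(\sin(D\arcsin x)/x)^2$. Up to sign, $\sin(D\arcsin x)$ is the Chebyshev polynomial of degree $D$. So $F$ is an even polynomial of degree $2D-2$ with coefficients of size $2^{O(D)}$. On $[0,1]$ we have $0\le F(x)\le\min(D^2,x^{-2})$, and on $[0,1/D]$ we have $F(x)\ge4D^2/\pi^2$. Hence $4D/\pi^2\le\int_0^1F\le2D$. Take $p(x)=\int_0^xF\big/\int_0^1F$.
\end{proof}

\section{Outlier Removal Procedure, Omitted Proofs}

\subsection{Proof of Theorem~\ref{thm:filter}}\label{app:filter}

Call $|S\cap X|/|X|$ the \emph{rate} of $X$, and put $\Delta=g/(8d)$. We analyze the two random steps of a round.

\medskip
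\noindent\textbf{Choosing a piece.} Suppose that $X$ has rate $\eta\le K/(2d)$. Every piece has at least $|X|/d^2$ points, so there are at most $d^2$ pieces. Together they cover a $1-1/d$ fraction of $X$. With probability at least $d^{-2}$, the chosen piece therefore has rate at most
\[
\frac{\eta}{1-1/d}\le\min\Big(\eta+\frac\Delta2,\ \frac Kd\Big).
\]

\noindent\textbf{Filtering.} Now let $X$ be that piece, with $n$ points and rate $\eta\le K/d\le d^{-3/4}$. Write $S$ for $S\cap X$, and suppose that $S$ is not diffuse. For $X'\subseteq X$, put
\[
\Xi(X')=\frac1n\sum_{x\in X'}\big(\ind_S(x)-\eta+\Delta\big)\ \ge\ -\frac{|X'|}{n}.
\]
If $\Xi(X')\le-1/(16d^2)$, then $|X'|\ge n/(16d^2)$ and $X'$ has rate below $\eta-\Delta$. We show that one of the two filters achieves this with probability at least $1/(16d^2)$. Both cases use the identity $\sum_{x\in X}(\ind_S(x)-\eta)=0$.

\emph{Case 1: condition (i) fails for a set $Q$.} Let $X'=\{x:\rho(x,y)^2>\theta|u_x|^2\}$. Given $y$, a point $x$ lies in $X'$ with probability $\rho(x,y)^2/(2|u_x|^2)$. By \eqref{eq:norms},
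\[
\Pr[x\in X'\text{ and }y\notin Q]=\frac{1-\pi(x)}{2k},\qquad\text{where}\quad \pi(x)=\frac{\omega}{|u_x|^2}\sum_{y\in Q}\rho(x,y)^2 .
\]
The bounds on $|u_x|$ give $\omega\sum_{x\in S}\pi(x)\ge\frac\omega2\sum_{y\in Q}q_S(y)>g/2$ and $\omega\sum_{x\in X}\pi(x)\le4\mu(Q)\le4d^{2/3}$. Let $\Xi'=\Xi(X')\ind\{y\notin Q\}$. Then
\[
\E\,\Xi'=\frac{\omega}{2k^2}\sum_{x\in X}(1-\pi(x))(\ind_S(x)-\eta+\Delta)
\le\frac1{2k^2}\Big(k\Delta-\frac g2+4\eta d^{2/3}\Big)\le-\frac1{8d^2},
\]
because $k\Delta\le g/8$ and $\eta d^{2/3}=o(1)$. Since $\Xi'\ge-1$, we have $\Xi'\le-1/(16d^2)$ with probability at least $1/(16d^2)$.

\emph{Case 2: condition (ii) fails.} With probability at least $d^{-2}$, the point $y$ has $\nu_S(y)>g$. In that event,
\[
k\,\Xi(X\setminus\Gamma(y))\le-\nu_S(y)+\eta\,\mu(\Gamma(y))+k\Delta\le-g+o(1)+\frac g8\le-\frac g2 .
\]

\noindent\textbf{Conclusion.} Imagine running the rounds without the stopping index. Until the outliers in the chosen piece are diffuse, each round has conditional probability at least $d^{-5}$ of keeping a $d^{-5}$ fraction of the points and lowering the rate by $\Delta/2$. The rate starts at $K/(2d)$ or less and cannot become negative, so there are at most $8K/g$ such rounds. Thus, with probability $d^{-O(K/g)}$, both (a) and (b) hold for the piece chosen in some round $i\le8K/g$. The independent index $i^*$ equals the first such $i$ with probability at least $1/(8K/g+1)$.

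Each round intersects $X$ with at most $d^2+1$ basic sets, so the output is cut out by $o(d^3)$ of them. The run-time follows from Fact~\ref{fact:forster}. \qed

\subsection{Proof of Lemma~\ref{lem:bounded}}\label{app:bounded}

Write $q=q_T$ and $Z=\{y:\nu_T(y)>g\}$, so that $\mu(Z)\le1/d$. Define $c(y)=\omega\sum_{x\in T}|\rho(x,y)|$. Apply Cauchy--Schwarz to the whole sum, and then to its part inside $\Gamma(y)$. This gives
\begin{equation}\label{eq:c}
c(y)\le\sqrt{Kq(y)}\le\sqrt{2K}\ \text{ for all }y,\qquad c(y)\le\frac\beta2+\sqrt{g\,q(y)}\ \text{ for }y\notin Z .
\end{equation}
For the second bound we used $d^{-1/3}K\le d^{-1/12}\le\beta/2$, which follows from \eqref{eq:range}.

\medskip
\noindent\textbf{Part (a).} Let $Q=\{y:q(y)>1/(64K)\}$. Since $\omega\sum_yq(y)=\tr P_T\le2K$, we have $\mu(Q)\le128K^2\le d^{2/3}$. Hence $\omega\sum_{y\in Q}q(y)\le g$. Let
\[
Q'=\{y\in Q\setminus Z:\ q(y)>1/(256g)\},\qquad\text{so that}\qquad\mu(Q')\le256g^2 .
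\]
By \eqref{eq:c}, $c(y)\le1/8$ outside $Q'\cup Z$. On $Q'$ we have $c(y)\le2\sqrt{gq(y)}$, so $\omega\sum_{y\in Q'}c(y)^2\le4g^2$.

Put $\delta=1/(1000g^2)$ and $L'=\lceil C\log d/\delta\rceil$. Let $W$ be the span of the vectors $u_y$, over those of the first $kL'$ points of $Y$ that lie in $Q'$. By Markov's inequality, with probability at least $0.9$ there are at most $10L'\mu(Q')=O(g^4\log d)$ such points. By Lemma~\ref{lem:sample}, with probability $1-o(1)$ every $z\in W^\perp$ has $z^\top P_{Q'}z\le\delta|z|^2$.

The balanced position gives $\ip{u_x}{z}=\omega\sum_y\rho(x,y)\ip{u_y}{z}$. We sum over $x\in T$, and split the sum over $y$ into $Q'$, $Z$ and the rest. For $z\in W^\perp$, this gives
\[
\|z\|_T\le\omega\sum_{y\in X}c(y)|\ip{u_y}{z}|\le\frac18\|z\|_X+2g\sqrt\delta\,|z|+\frac{2\sqrt K}{d}|z|\le\frac14\|z\|_X ,
\]
where the last step uses \eqref{eq:norms}.

\medskip
\noindent\textbf{Part (b).} Condition (i) with $Q=T$ says that $\tr P_T^2=\omega\sum_{x\in T}q(x)\le g$. We split off the points of $T$ with large scores:
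\[
T_1=\{x\in T:\ x\in Z\text{ or }q(x)>\beta^2/(4g)\},\qquad T_0=T\setminus T_1 .
\]
Then $\mu(T_1)\le4g^2/\beta^2+1/d=O(g^4)$. The matrix $P_{T_0}$ has the same norm as the symmetric matrix $(\omega\rho(x,x'))_{x,x'\in T_0}$. By \eqref{eq:c}, the absolute row sums of that matrix are at most $\beta$. So $\|P_{T_0}\|\le\beta$.

Let $J=Y_1\cap T_1$. With probability at least $0.9$, $|J|\le10L\mu(T_1)=O(g^5\log d)$. Apply Lemma~\ref{lem:sample} with $\delta=\beta$ to the sets $X$, $T_0$ and $T$. With probability $1-o(1)$,
\[
\widehat P_{Y_1}\succeq\frac{1-\beta}2I\succeq0.49\,I,\qquad \widehat P_{(Y_1\cap T)\setminus J}\preceq3\beta I,\qquad \widehat P_J\preceq2P_T+\beta I .
\]
By the last bound, the number of eigenvalues of $\widehat P_J$ above $1/8$ is at most the number of eigenvalues of $P_T$ above $1/20$. That number is at most $400\tr P_T^2\le400g<t$.

\medskip
\noindent\textbf{Part (c).} The set of $u\in\R^k$ with $|\clip_\sigma\ip ue-\clip_\sigma\ip u{e'}|>s$ is a Boolean combination of $O(1)$ halfspaces. These sets therefore have VC dimension $O(d)$. Fact~\ref{fact:net} with $\delta=d^{-3}$ gives (c) with probability at least $0.99$.

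\medskip
The failure probabilities of the three parts sum to less than $1/2$. \qed

\end{document}
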